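\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Dimension-free improvements in the maximum scatter problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n$ points in $\RR^d$, how long can the shortest step of a closed tour through them be, and how well can this value be approximated in polynomial time? Arkin, Chiang, Mitchell, Skiena and Yang showed in 1997 that the best ratio in general metric spaces is $2$, and asked whether Euclidean geometry helps. Kozma and M\"omke gave an approximation scheme for each fixed $d$. We study the remaining case, in which $d$ is part of the input and no ratio below $2$ appears to have been known.

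We obtain the ratio $\sqrt2+\eps$ for every $\eps>0$. Together with a short reduction, this confines the approximation threshold $\alpha_*$ to
\[ 1.306\le \alpha_*\le \sqrt2, \]
unless $\mathrm{P}=\mathrm{NP}$. The factor $2$ is also beaten in $\ell^p$ for all $p\in(1,2]$. As a second application, we find in any Euclidean dimension a tour whose total length is at least $0.902$ times the maximum, where $7/8$ is the guarantee known for general metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the maximum scatter traveling salesman problem of Arkin, Chiang, Mitchell, Skiena and Yang~\cite{ACMSY}. It comes from riveting and from medical imaging, where two consecutive operations should take place far from each other.

Let $X$ be a set of $n\ge3$ points in a metric space. A \emph{tour} is a cyclic ordering of $X$. Its \emph{scatter} is the least distance between two consecutive points, and $s(X)$ denotes the largest scatter of a tour. An algorithm has \emph{ratio} $\alpha$ if it always returns a tour of scatter at least $s(X)/\alpha$. Let $\alpha_*$ be the infimum of the ratios of polynomial time algorithms for inputs $X\subseteq\mathbb{Q}^d$ with the Euclidean distance, the dimension being part of the input.

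It was proved in~\cite{ACMSY} that the ratio $2$ is attainable in every metric space, and that in this generality any smaller ratio is NP-hard. The authors asked whether one can do better in the Euclidean plane. Kozma and M\"omke~\cite{KM} answered with an approximation scheme for every fixed dimension, and more generally for doubling metrics. Their scheme stays polynomial up to dimension of order $\log\log n$, and they showed that no such scheme exists in unbounded dimension. Thus, assuming $\mathrm P\neq\mathrm{NP}$,
\begin{equation}\label{eq:basic}
1<\alpha_*\le2 .
\end{equation}
To our knowledge it has remained open whether $\alpha_*<2$. We show that it is.

\begin{theorem}[Dimension-free Euclidean upper bound]\label{thm:main}
For every $\eps\in(0,1)$ there is a deterministic algorithm which, given $n\ge3$ points $X\subseteq\mathbb{Q}^d$, finds a tour of scatter at least $s(X)/(\sqrt2+\eps)$. It uses
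\[ O(n^2d)+n^{2^{O(1/\eps^2)}} \]
arithmetic operations. In particular, $\alpha_*\le\sqrt2$.
\end{theorem}

The method is not restricted to the Euclidean norm. In $\ell^p$ with $1<p\le2$ it gives the ratio $2^{1/p}+\eps$ (Corollary~\ref{cor:lp}).

Its geometric part also applies to the maximum traveling salesman problem, which asks for a tour of largest total length. Approximation schemes for that problem exist in fixed dimension~\cite{Ba}. In unbounded dimension, the best guarantee we know of is the factor $7/8$ of Kowalik and Mucha~\cite{KoMu}, which holds in all metric spaces.

\begin{theorem}[Dimension-free Euclidean bound, total length version]\label{thm:sum}
For every $\eps>0$ there is a deterministic algorithm, polynomial in $n$ and $d$, which finds a tour of $n$ given points in $\RR^d$ whose length is at least
\[ \frac{4+\sqrt2}{6}-\eps=0.9023\ldots-\eps \]
times the maximum.
\end{theorem}

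To show how much room is left in Theorem~\ref{thm:main}, we record an explicit form of the lower bound in~\eqref{eq:basic}. The reduction is of the same kind as the one in~\cite{KM}.

\begin{theorem}[Explicit lower bound]\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, we have $\alpha_*\ge\sqrt{1+1/\sqrt2}=1.3065\ldots$.
\end{theorem}

Our approach has parallels with the recent work of Dall'Ara and Dumitrescu~\cite{DD} on Rado's covering problem. They beat a classical bound that rests on the triangle inequality in two moves. They sort the given objects by the number of times they are dominated by an independent set. They then gain on the multiply-dominated ones by averaging squared distances with the parallelogram identity. We follow them in using this identity, and we sort the \emph{steps} of an optimal tour in a loosely analogous way. Here the identity bounds the size of the independent sets, so that all but boundedly many steps are dominated many times. The few exceptional steps can be guessed, and the others can be replaced by the output of a matching algorithm.

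Several further ingredients are known. Patching the cycles of a cycle cover goes back to Gilmore and Gomory~\cite{GG}; for longest tours see~\cite{FNW,Se,Sh}. Setting aside a small structure that later takes in the leftovers is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our main geometric estimate, Proposition~\ref{prop:euclid}, is a quantitative relative of the stability of Hilbert space in the sense of Krivine and Maurey~\cite{KrMa}.

Section~\ref{sec:general} contains a theorem valid in any normed space, in terms of a constant that is estimated in Section~\ref{sec:constant}. Theorems~\ref{thm:main} and~\ref{thm:sum} are deduced in Section~\ref{sec:alg}, and Theorem~\ref{thm:hard} is proved in Section~\ref{sec:lower}.

\subsection{Statement on AI usage}
The proofs and the text of this paper were produced by a language model. They have not been refereed or formally verified.

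\section{A general theorem}\label{sec:general}

\subsection{Points and arcs}
Let $E$ be a normed space and let $X\subseteq E$ have $n\ge3$ points. We first recall where the factor $2$ comes from~\cite{ACMSY}. Put $\ell=s(X)$. The points at distance less than $\ell/2$ from a given $x\in X$ are pairwise at distance less than $\ell$. No two of them are consecutive in an optimal tour, so there are at most $n/2$ of them. The graph of pairs at distance at least $\ell/2$ therefore has minimum degree at least $n/2$, and Dirac's theorem provides a Hamiltonian cycle in it.

For the rest of the section, fix $\ell>0$ and $\alpha>1$. An \emph{arc} is an ordered pair $(a,b)$ of points of $X$. It is
\[ \text{\emph{long} if } \|a-b\|\ge\ell,\qquad \text{\emph{admissible} if } \|a-b\|>\ell/\alpha . \]
Cycles are directed, and cycles on two points are allowed. A \emph{cycle cover} of $Y\subseteq X$ is a family of disjoint cycles whose points make up $Y$. We assume that a tour of long arcs exists, and we look for a tour of admissible arcs.

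\subsection{Switches and independent sets}
Two distinct long arcs $(a,b)$ and $(a',b')$ are \emph{compatible} if $(a,b')$ and $(a',b)$ are both admissible. To \emph{switch} them is to replace the former pair by the latter. In a cycle cover, a switch merges two cycles if the arcs lie on different cycles, and it splits a cycle in two otherwise.

A set of long arcs is \emph{independent} if no two of its members are compatible. The size of independent sets is governed by the following quantity.

\begin{definition}\label{def:lambda}
An \emph{$\alpha$-ladder} of length $N$ in $E$ is a sequence of pairs $(a_1,b_1),\ldots,(a_N,b_N)$ of points of $E$ such that
\begin{equation}\label{eq:ladder}
\|a_i-b_i\|\ge\alpha\quad\text{for all } i,\qquad \|a_i-b_j\|\le1\quad\text{for all } i<j .
\end{equation}
We write $\lambda(E,\alpha)$ for the supremum of the lengths of $\alpha$-ladders in $E$.
\end{definition}

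From now on suppose that $\lambda=\lambda(E,\alpha)$ is finite, and set $M=2^\lambda$.

\begin{lemma}\label{lem:independent}
Every independent set has fewer than $M$ arcs.
\end{lemma}

\begin{proof}
Suppose that $M$ long arcs are pairwise incompatible. For any two of them, $e=(a,b)$ and $e'=(a',b')$, at least one of $\|a-b'\|$ and $\|a'-b\|$ is at most $\ell/\alpha$. So we can define a tournament on these arcs in which $e\to e'$ implies $\|a-b'\|\le\ell/\alpha$.

A tournament on $2^\lambda$ vertices has a transitive subtournament on $\lambda+1$ vertices: choose a vertex, keep the larger of its in- and out-neighborhoods, and repeat. Listing these $\lambda+1$ arcs in their transitive order and scaling by $\alpha/\ell$, we get an $\alpha$-ladder of length $\lambda+1$, a contradiction.
\end{proof}

\subsection{A decomposition of the set of arcs}\label{sec:decomposition}
Let $T$ be a tour of long arcs. Let $S_1$ be a maximal independent set of arcs of $T$. For $t=2,\ldots,M$, let $S_t$ be a maximal independent set among the arcs of $T$ outside $S_1\cup\dots\cup S_{t-1}$. Put
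\[ S=S_1\cup\dots\cup S_M . \]
By Lemma~\ref{lem:independent}, $1\le|S|<M^2$. We call the arcs of $S$ \emph{anchors}. A long arc is \emph{multiply dominated} by $S$ if it is compatible with at least $M$ arcs of $S$. By maximality, an arc of $T$ outside $S$ is compatible with a member of each of the disjoint sets $S_t$. Hence
\begin{equation}\label{eq:decomposition}
\text{every arc of $T$ is an anchor or is multiply dominated by $S$.}
\end{equation}
The two kinds of arcs are handled separately, with the help of the next definition.

\begin{definition}\label{def:skeleton}
A \emph{skeleton} is a triple $(C,S,Z)$, where $C$ is a cycle of admissible arcs, $S$ is a set of long arcs of $C$, and $Z$ is a set of admissible arcs that have no endpoint on $C$ and no endpoint in common. Its \emph{size} is the larger of $|Z|$ and the number of arcs of $C$.

A \emph{completion} of the skeleton is a cycle cover of the points outside $C$ in which every arc either
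\begin{enumerate}
\item[(i)] belongs to $Z$, or
\item[(ii)] is multiply dominated by $S$ and is not the reverse of an arc of $Z$.
\end{enumerate}
\end{definition}

\subsection{Anchors}
There are few anchors, but they may be far apart along $T$. We bring them onto one short cycle by splitting off most of the tour.

\begin{lemma}\label{lem:anchors}
If $s(X)\ge\ell$, then some skeleton of size at most $3M^3$ has a completion.
\end{lemma}

\begin{proof}
Take $T$ and $S$ as in Section~\ref{sec:decomposition}. Write the arcs of $T$ as $e_i=(v_i,v_{i+1})$ for $0\le i<n$, with $v_n=v_0$ and $e_0\in S$. The arcs outside $S$ form at most $|S|$ maximal runs of consecutive arcs.

We process each run $e_g,e_{g+1},\ldots,e_h$ as follows. Start at $i=g$, and repeat the following step as long as $i\le h$.
\begin{itemize}
\item If $e_i$ is compatible with some $e_j$ with $i+3\le j\le h$, take the largest such $j$ and switch $e_i$ and $e_j$. The main cycle now uses the arc $(v_i,v_{j+1})$. The points $v_{i+1},\ldots,v_j$ are split off as a \emph{loop}, with \emph{closing arc} $(v_j,v_{i+1})$. Move to the index $j+1$.
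\item Otherwise, keep $e_i$ on the main cycle and move to the index $i+1$.
\end{itemize}

Let $i_1<i_2<\dots<i_k$ be the indices at which a step is made in this run. Suppose that $q\ge p+3$. Then $i_q\ge i_p+3$, and $i_q$ exceeds the index $j$ chosen at $i_p$, if there was one. By the rule for choosing $j$, the arcs $e_{i_p}$ and $e_{i_q}$ are not compatible. Thus $\{e_{i_1},e_{i_4},e_{i_7},\ldots\}$ is independent, and Lemma~\ref{lem:independent} gives $k\le3(M-1)$.

Let $C$ be the main cycle after all runs have been processed, and let $Z$ be the set of closing arcs. All arcs of $C$ and $Z$ are admissible. No anchor has been switched, so $C$ contains $S$. Each step contributes one arc to $C$ and at most one arc to $Z$. So each of $C$ and $Z$ has at most
\[ |S|\bigl(1+3(M-1)\bigr)\le3M^3 \]
arcs. The loops are disjoint from $C$ and from each other, so $(C,S,Z)$ is a skeleton.

The loops form a cycle cover of the points outside $C$. An arc of a loop, other than its closing arc, is an arc of $T$ outside $S$, and is multiply dominated by~\eqref{eq:decomposition}. It is not the reverse of a closing arc, because every loop has at least three points. So the loops form a completion.
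\end{proof}

\subsection{Multiply-dominated arcs}
A completion found by an algorithm may have nothing in common with the loops above, and it may have a linear number of cycles. The next lemma shows that it is useful all the same.

\begin{lemma}\label{lem:multiply}
Any completion of any skeleton $(C,S,Z)$ can be turned, together with $C$, into a tour of admissible arcs. This takes at most $n$ switches, which can be found in polynomial time.
\end{lemma}

\begin{proof}
We claim that each cycle of the completion has at least two multiply-dominated arcs. This is clear for a cycle with no arc in $Z$. If a cycle contains $(x,y)\in Z$, consider its arc entering $x$ and its arc leaving $y$. They are not in $Z$, since arcs of $Z$ have no common endpoint, so both are of type (ii). They are distinct, since otherwise they would equal $(y,x)$, which (ii) excludes.

As long as there are at least $M$ cycles besides $C$, pick a multiply-dominated arc on each of $M$ of them. By Lemma~\ref{lem:independent}, two of the picked arcs are compatible. Switch them. The two cycles merge, and the merged cycle keeps at least $2+2-2=2$ multiply-dominated arcs. So the claim remains true throughout.

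We are left with at most $M-1$ cycles besides $C$. We merge them into $C$ one at a time. On the next cycle, pick a multiply-dominated arc. It is compatible with at least $M$ arcs of $S$, and fewer than $M$ of these have been used so far. Switch it with an unused one. The other unused arcs of $S$ stay on the enlarged cycle, so the process can continue.

Every switch creates only admissible arcs and lowers the number of cycles by one. We end with a single cycle through $X$.
\end{proof}

\subsection{General theorem}
Lemmas~\ref{lem:anchors} and~\ref{lem:multiply} give the following statement.

\begin{theorem}\label{thm:general}
Let $E$ be a normed space and let $\alpha>1$ be such that $\lambda=\lambda(E,\alpha)<\infty$. Let $X\subseteq E$ be a finite set of at least three points, and let $\ell>0$. If $s(X)\ge\ell$, then some skeleton of size at most $3\cdot8^\lambda$ has a completion. Conversely, any completion of any skeleton yields, in polynomial time, a tour of scatter greater than $\ell/\alpha$.
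\end{theorem}

This improves on the factor $2$ when $\lambda(E,\alpha)$ is bounded, independently of the dimension, for some $\alpha<2$. We turn to that question next.

\section{The constant $\lambda(E,\alpha)$}\label{sec:constant}

\subsection{Computation in the Euclidean case}
Let $\mathcal H$ be a real Hilbert space of any dimension. The parallelogram identity gives
\begin{equation}\label{eq:parallelogram}
\|a-b\|^2\le2\|a-m\|^2+2\|b-m\|^2\qquad(a,b,m\in\mathcal H).
\end{equation}
If $B$ is a random point with finitely many values, mean $m$ and variance $v=\mathbb E\|B-m\|^2$, then
\begin{equation}\label{eq:average}
\mathbb E\|a-B\|^2=\|a-m\|^2+v\qquad(a\in\mathcal H).
\end{equation}

\begin{proposition}\label{prop:euclid}
For $0<\gamma\le1$ we have
\[ \lambda\bigl(\mathcal H,\sqrt{2+2\gamma}\bigr)\le2+\frac{8}{\gamma^2}. \]
\end{proposition}

\begin{proof}
Let $(a_1,b_1),\ldots,(a_N,b_N)$ satisfy~\eqref{eq:ladder} with $\alpha^2=2+2\gamma$ and $N\ge3$. Put $p=\gamma/(2+2\gamma)$. We define random points $B_{N-1},\ldots,B_1$ by backward recursion. Let $B_{N-1}=b_N$. For $2\le i\le N-1$, let $B_{i-1}$ equal $b_i$ with probability $p$ and $B_i$ with probability $1-p$, the choice being independent of $B_i$. Denote by $m_i$ and $v_i$ the mean and the variance of $B_i$.

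The values of $B_i$ are points $b_j$ with $j>i$, and these all lie within distance $1$ of $a_i$. By~\eqref{eq:average},
\begin{equation}\label{eq:near}
\|a_i-m_i\|^2+v_i\le1 .
\end{equation}
In particular $v_i\le1$. Applying~\eqref{eq:parallelogram} to $a_i,b_i,m_i$ and using~\eqref{eq:near}, we find
\[ \|b_i-m_i\|^2\ge(1+\gamma)-\|a_i-m_i\|^2\ge\gamma+v_i . \]
So $b_i$ is further from the mean of $B_i$ than a typical value of $B_i$, and mixing it in raises the variance. Indeed, for $2\le i\le N-1$,
\begin{align*}
v_{i-1}&=(1-p)v_i+p(1-p)\|b_i-m_i\|^2\\
&\ge(1-p^2)v_i+p(1-p)\gamma\\
&\ge v_i+p\gamma-p^2(1+\gamma)
= v_i+\frac{\gamma^2}{4(1+\gamma)}\ \ge\ v_i+\frac{\gamma^2}{8},
\end{align*}
where the second inequality uses $v_i\le1$. Since $v_{N-1}=0$ and $v_1\le1$, it follows that $(N-2)\gamma^2/8\le1$.
\end{proof}

\subsection{Comparison with other norms}
A theorem of Schoenberg~\cite{Sc} states that, for $1\le p\le2$, the space $\ell^p$ with the distance $\|x-y\|_p^{p/2}$ embeds isometrically in a Hilbert space. Such an embedding maps $\alpha$-ladders to $\alpha^{p/2}$-ladders. Proposition~\ref{prop:euclid} then gives the following.

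\begin{proposition}\label{prop:lp}
If $1\le p\le2$ and $0<\gamma\le1$, then $\lambda\bigl(\ell^p,(2+2\gamma)^{1/p}\bigr)\le2+8/\gamma^2$.
\end{proposition}

\noindent\textbf{Remark.}
Let $E$ be any normed space of dimension $d$. In a $(1+\eps)$-ladder, the points $b_2,\ldots,b_N$ lie in the unit ball around $a_1$. They are $\eps$-separated, since $\|b_i-b_j\|\ge\|a_i-b_i\|-\|a_i-b_j\|\ge\eps$ for $i<j$. Comparing volumes, we get $\lambda(E,1+\eps)\le1+(1+2/\eps)^d$. So our method also recovers an approximation scheme in fixed dimension, although a much slower one than that of~\cite{KM}.

\subsection{A barrier at $\sqrt2$}\label{sec:barrier}
The constant $\sqrt2$ in Proposition~\ref{prop:euclid} is sharp. If $u_1,\ldots,u_d$ are orthonormal, then the pairs $(u_i/\sqrt2,-u_i/\sqrt2)$ form a $\sqrt2$-ladder of length $d$. These $2d$ points have a cycle cover with all arcs of length $\sqrt2$, yet for $d\ge2$ every tour through them has scatter $1$.

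\section{Algorithmic version}\label{sec:alg}

\subsection{Preliminaries on cycle covers}
We use two classical facts; see~\cite{Schr}.

First, let a set $Y$ and a set of permitted arcs between distinct points of $Y$ be given. Cycle covers of $Y$ by permitted arcs correspond to perfect matchings between two copies of $Y$. So we can find one, or decide that none exists, in polynomial time.

Second, in a complete graph with edge weights, a \emph{$2$-factor} of maximum weight can be found in polynomial time. A $2$-factor is a cycle cover in which every cycle has at least three points.

\subsection{Algorithms}

\noindent\textbf{Algorithm \texttt{A1} for the scatter.}
Fix $\alpha$ and an integer $\lambda\ge\lambda(E,\alpha)$, and put $M=2^\lambda$. The proofs of Section~\ref{sec:general} use only that no $\alpha$-ladder has length $\lambda+1$, so they apply with this $M$. For each distance $\ell$ between two points of $X$, and for each skeleton of size at most $3M^3$, do the following.
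\begin{enumerate}
\item List the arcs between points outside $C$ that satisfy (i) or (ii) in Definition~\ref{def:skeleton}.
\item Search for a cycle cover of the points outside $C$ by these arcs.
\item If one is found, convert it to a tour by Lemma~\ref{lem:multiply}.
\end{enumerate}
Return the tour of largest scatter among those obtained.

One of the values tried is $\ell=s(X)$. By Theorem~\ref{thm:general}, this value produces a tour of scatter greater than $s(X)/\alpha$. There are fewer than $n^2$ values of $\ell$, and $n^{O(M^3)}$ skeletons for each. So the running time is $n^{O(8^\lambda)}$ once the distances are known.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a rational $\gamma\in[\eps/2,\eps]$ and put $\alpha=\sqrt{2+2\gamma}\le\sqrt2+\eps$. By Proposition~\ref{prop:euclid}, we may run Algorithm \texttt{A1} with $\lambda=\lfloor2+8/\gamma^2\rfloor=O(\eps^{-2})$ in every dimension. The algorithm only needs to decide which arcs are long and which are admissible. These are comparisons between rational multiples of squared distances, and all squared distances are computed in $O(n^2d)$ operations.
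\end{proof}

Using Proposition~\ref{prop:lp} in place of Proposition~\ref{prop:euclid}, we get:

\begin{corollary}\label{cor:lp}
Let $1<p\le2$ and $\eps>0$. Given the table of distances of a finite set $X\subseteq\ell^p$, a tour of scatter at least $s(X)/(2^{1/p}+\eps)$ can be found in time polynomial in $|X|$.
\end{corollary}

\medskip
\noindent\textbf{Algorithm \texttt{A2} for the total length.}
We now prove Theorem~\ref{thm:sum}. As is customary for this problem, we assume that sums of distances can be compared; rounding the distances affects only $\eps$.

Fix $\gamma\in(0,1]$ and $\delta\in(0,1/3]$, and put $\alpha=\sqrt{2+2\gamma}$ and $\lambda=2+8/\gamma^2$. If $n<\delta^{-2}$, we try all tours. Otherwise we compute a $2$-factor of maximum length $W$. Then $W\ge\OPT$, where $\OPT$ is the length of a longest tour.

Orient the cycles and \emph{mark} a shortest arc on each. The marked arcs have total length at most $W/3$. A cycle is \emph{heavy} if its marked arc is longer than $\delta W$. All arcs of a heavy cycle are longer than $\delta W$, so the heavy cycles have at most $1/\delta\le n/2$ points in total.

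For $k\ge1$, put $\ell_k=\delta W(1+\gamma)^{-k}$. Let \emph{class $k$} consist of the cycles whose marked arc has length in $(\ell_k,(1+\gamma)\ell_k]$. Every cycle that is not heavy belongs to exactly one class.

\smallskip
\emph{Step 1: forming chains.}
Treat each nonempty class $k$ separately. Deleting the marked arc $(a,b)$ from a cycle leaves a path from $b$ to $a$. Begin a \emph{chain} with any unused path of the class. While the last point of the chain is at distance greater than $\ell_k/\alpha$ from the first point of some unused path of the class, append that path. When this is no longer possible, begin a new chain.

Let $(a_i,b_i)$ be the marked arc of the last path of the $i$th chain. For $i<j$, the path starting at $b_j$ was still unused when the $i$th chain stopped, so $\|a_i-b_j\|\le\ell_k/\alpha$. Also $\|a_i-b_i\|>\ell_k$. After scaling, these arcs form an $\alpha$-ladder. By Proposition~\ref{prop:euclid}, the class produces at most $\lambda$ chains.

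Except for one marked arc per chain, each marked arc $(a,b)$ of the class has been replaced by an arc leaving $a$ of length greater than
\[ \frac{\ell_k}{\alpha}\ge\frac{\|a-b\|}{\alpha(1+\gamma)} . \]
Since $\sum_{k\ge1}(1+\gamma)\ell_k=(1+\gamma)\delta W/\gamma\le2\delta W/\gamma$, the length lost over all classes is at most
\begin{equation}\label{eq:loss}
\Bigl(1-\frac1{\alpha(1+\gamma)}\Bigr)\frac W3+\frac{2\lambda\delta}{\gamma}\,W .
\end{equation}
Concatenate all chains, in any order, into one cycle. This loses nothing further.

\smallskip
\emph{Step 2: inserting the heavy cycles.}
The current cycle has at least $n/2$ arcs. Its length is at most $\OPT\le W$, because by the triangle inequality it extends to a tour without getting shorter. So it has an arc $(x,y)$ of length at most $2W/n$.

Merge a heavy cycle into it by replacing $(x,y)$ and any arc $(a,b)$ of the heavy cycle with $(x,b)$ and $(a,y)$. We have
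\[ \|x-b\|+\|a-y\|\ge\|a-b\|-\|x-y\|, \]
so the loss is at most $2\|x-y\|\le4W/n$. Repeat this for each of the at most $1/(3\delta)$ heavy cycles. As $n\ge\delta^{-2}$, the total loss in this step is at most $2\delta W$.

\smallskip
By~\eqref{eq:loss}, the final tour has length at least
\[ \Bigl(\frac23+\frac1{3(1+\gamma)\sqrt{2+2\gamma}}-\frac{2\lambda\delta}{\gamma}-2\delta\Bigr)W . \]
Choosing first $\gamma$ and then $\delta$ small enough, we make the coefficient at least $\frac23+\frac1{3\sqrt2}-\eps=\frac{4+\sqrt2}6-\eps$. Since $W\ge\OPT$, Theorem~\ref{thm:sum} follows.\qed

\section{Lower bound}\label{sec:lower}

We use the theorem of Akiyama, Nishizeki and Saito~\cite{ANS} that it is NP-complete to decide whether a cubic bipartite graph has a Hamiltonian cycle.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $G$ be a cubic bipartite graph with parts $U$ and $V$. Define a bipartite graph $G'$ as follows. One side has two copies $u',u''$ of each $u\in U$ and one copy of each $v\in V$. The other side is the set of edges of $G$. Each edge of $G$ is joined to all copies of its two endpoints.

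We claim that $G'$ is Hamiltonian if and only if $G$ is. Given a Hamiltonian cycle of $G$, the edges outside it form a perfect matching. Suppose the cycle enters $u\in U$ by the edge $e$ and leaves by $f$, and let $g$ be the matching edge at $u$. Replacing each such passage by $e,u',g,u'',f$ gives a Hamiltonian cycle of $G'$.

Conversely, in a Hamiltonian cycle of $G'$, each edge $uv$ of $G$ lies either between $u'$ and $u''$, or between a copy of $u$ and the copy of $v$. The edges of the second kind, taken in order, form a closed walk in $G$ that visits every vertex and repeats no edge. Every vertex has positive even degree in this walk. As $G$ is cubic, that degree is $2$, so the walk is a Hamiltonian cycle.

Now take an orthonormal basis $(z_w)$ indexed by the vertices $w$ of $G$. Place every copy of $w$ at $z_w$, and place the edge $uv$ at $-(z_u+z_v)/\sqrt2$. These are unit vectors. Adjacent vertices of $G'$ have inner product $-1/\sqrt2$, hence squared distance $2+\sqrt2$. All other pairs have nonnegative inner product, hence squared distance at most $2$.

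So the best scatter is $\sqrt{2+\sqrt2}$ if $G$ is Hamiltonian, and at most $\sqrt2$ otherwise. Finally, move the points to distinct rational points, each by at most a small fixed amount. We conclude that an algorithm with ratio less than $\sqrt{1+1/\sqrt2}$ would decide whether $G$ is Hamiltonian.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

\begin{enumerate}\itemsep 3pt

\item Theorem~\ref{thm:main} settles whether the factor $2$ can be beaten in Euclidean spaces of arbitrary dimension. It does not determine $\alpha_*$, which is left between $1.306$ and $1.415$. By Section~\ref{sec:barrier}, a ratio below $\sqrt2$ would have to deal with arbitrarily many pairwise incompatible arcs.

\item The exponent in the running time of Algorithm \texttt{A1} depends badly on $\eps$, because all skeletons are tried. Can the ratio $\sqrt2+\eps$ be reached in time $f(\eps)\,(nd)^{O(1)}$?

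\item For $2<p<\infty$, the embedding behind Proposition~\ref{prop:lp} is not available. We do not know the infimum of the $\alpha$ for which $\lambda(\ell^p,\alpha)$ is finite.

\item We have not tried to optimize the constant in Theorem~\ref{thm:sum}. The worst case of the analysis is a $2$-factor made of triangles. If all its cycles have at least $k$ points, the same proof gives the factor $1-(1-1/\sqrt2)/k-\eps$.

\end{enumerate}

\end{document}
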